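\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{con}[lem]{Conjecture}
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\pf}[1]{\noindent\emph{\textbf{Proof of #1}.}}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Exact stability for odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_2(G)$ be the least number of edges whose deletion makes a graph $G$ bipartite. Kor\'andi, Roberts and Scott made the following conjecture: if an $n$-vertex $C_{2k-1}$-free graph $G$ has between $(1/4-\delta)n^2$ and $(1/4-\delta_0)n^2$ edges, where $\delta>\delta_0>0$ are small and $n$ is large, then some $n$-vertex blow-up $G^*$ of $C_{2k+1}$ satisfies $e(G^*)\ge e(G)$ and $D_2(G^*)\ge D_2(G)$. The case $k=2$ is a theorem of Erd\H{o}s, Gy\H{o}ri and Simonovits. In this paper, we prove the conjecture for $k=3$ and for all sufficiently large $k$, so that only finitely many values of $k$ remain. We also relax the upper bound on $e(G)$ to $n^2/4-Kn$, which is best possible apart from the constant $K$. As a corollary, for these $k$ and for $n\ll t\ll n^2$, the largest value of $D_2(G)$ among $C_{2k-1}$-free graphs with at least $n^2/4-t$ edges is $(1+o(1))\frac{t^2}{(k-1)(k-2)n^2}$. One step of the proof uses an analogue of the `cores' of Yan, Peng and Yuan.
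\end{abstract}

\section{Introduction}

For a graph $G$, let $e(G)$ be its number of edges, and let $D_2(G)$ be the least number of monochromatic edges in a $2$-coloring of $V(G)$. Thus $D_2(G)$ is the number of edges that have to be deleted to make $G$ bipartite. A graph is {\em $F$-free} if it has no subgraph isomorphic to $F$. A {\em blow-up} of the cycle $C_g$ is obtained by replacing its vertices with disjoint independent sets, called {\em classes}, and its edges with complete bipartite graphs.

By the stability theorem of Erd\H{o}s and Simonovits, a $K_{r+1}$-free graph whose size is within $t=o(n^2)$ of the Tur\'an number becomes $r$-partite after $o(n^2)$ edges are deleted. F\"uredi \cite{Furedi} showed that $t$ edges suffice. Roberts and Scott \cite{RS} found the correct order $t^{3/2}/n$, as part of a study of forbidden graphs with a critical edge, and Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP} sharpened the estimate. One may also ask for an exact answer, that is, for the graphs with a given number of edges that are farthest from being $r$-partite. The first result of this kind concerns triangles.

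\begin{thm}[Erd\H{o}s--Gy\H{o}ri--Simonovits \cite{EGS}]\label{egs}
For every triangle-free graph $G$ with $n$ vertices and at least $n^2/5$ edges, there is an $n$-vertex blow-up $G^*$ of $C_5$ with $e(G^*)\ge e(G)$ and $D_2(G^*)\ge D_2(G)$.
\end{thm}

Kor\'andi, Roberts and Scott \cite{KRS} proved an analogue for all cliques near the Tur\'an number, as conjectured in \cite{BCLLP}. For odd cycles they proposed the following.

\begin{con}[Kor\'andi--Roberts--Scott \cite{KRS}]\label{krs}
Fix $k\ge2$, let $\delta$ be small enough, let $0<\delta_0<\delta$, and let $n$ be large enough. For every $n$-vertex $C_{2k-1}$-free graph $G$ with
$$(1/4-\delta)n^2\le e(G)\le(1/4-\delta_0)n^2,$$
there is an $n$-vertex blow-up $G^*$ of $C_{2k+1}$ with $e(G^*)\ge e(G)$ and $D_2(G^*)\ge D_2(G)$.
\end{con}

Theorem \ref{egs} gives the case $k=2$. As far as we know, no other case has been proved. For $k\ge3$, the exact results in the literature concern graphs within $O(kn)$ edges of the Tur\'an number, and there the extremal graphs are not blow-ups. Let $T^*(r,n)$ consist of a balanced complete bipartite graph on $n-r+1$ vertices and a copy of $K_r$ sharing one vertex with it.

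\begin{thm}[Ren--Wang--Wang--Yang \cite{RWWY}]\label{rwwy}
Let $3\le r\le 2k-2$ and let $n$ be large. Every $n$-vertex $C_{2k-1}$-free graph $G$ with $e(G)\ge e(T^*(r,n))$ satisfies $D_2(G)\le D_2(T^*(r,n))$.
\end{thm}

Yan, Peng and Yuan \cite{YPY} determined chromatic profiles of odd cycles by means of {\em strong cores}, which are subgraphs in which any two vertices are joined by short paths of both parities. With the same notion, Yan and Peng \cite{YP} obtained a structural version of Theorem \ref{rwwy}. They asked for a wider range of $e(G)$ and pointed to Conjecture \ref{krs}.

We will use the following known results. Part (i) is classical, see \cite{FG}. Part (ii) follows from results of H\"aggkvist \cite{Hag} and of Yuan and Peng \cite{YuanPeng}, see also \cite{YPY}. Part (iii) is a case of the removal theorem of Erd\H{o}s, Frankl and R\"odl \cite{EFR}, since every shorter odd cycle is a homomorphic image of $C_{2k-1}$.

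\begin{thm}\label{known}
Fix $k\ge3$, and let $G$ be a $C_{2k-1}$-free graph on $n$ vertices, where $n$ is large.

(i) $e(G)\le n^2/4$.

(ii) If the minimum degree of $G$ exceeds $2n/7$, then $G$ is bipartite.

(iii) All odd cycles of length at most $2k-1$ in $G$ can be destroyed by deleting $o(n^2)$ edges.
\end{thm}

\section{Main results and essence of the proof}

Throughout the paper, $k\ge3$ and
$$m=k-2,\qquad g=2k+1=2m+5,\qquad M=4m(m+1).$$

We begin with the construction. Index the classes of a blow-up $F$ of $C_g$ cyclically by $-2,-1,0,\dots,2m+2$, and let $n_j$ be the size of class $j$. Then
\begin{equation}\label{blow}
\begin{split}
e(F)&=(n_{-1}+n_{2m+2})(n_{-2}+n_{2m+1})-n_{-1}n_{2m+1}+\sum_{j=-1}^{2m}n_jn_{j+1},\\
D_2(F)&=\min_j n_jn_{j+1}.
\end{split}
\end{equation}
For the lower bound on $D_2(F)$, consider the copies of $C_g$ with one vertex in each class. Each of them must lose an edge, and an edge between classes $j$ and $j+1$ lies in a fraction $1/(n_jn_{j+1})$ of them.

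Given an integer $b$ with $1\le b=o(n)$, take $n_j=mb$ for even $j\in[0,2m]$ and $n_j=(m+1)b$ for odd $j\in[-1,2m+1]$, and split the other vertices evenly between the two remaining classes. Writing $s=2m(m+1)b$, we get a $C_{2k-1}$-free graph $F$ with
\begin{equation}\label{example}
e(F)=\frac{n^2}{4}-\frac{sn}{2}+O(s^2)\qquad\text{and}\qquad D_2(F)=\frac{s^2}{M}.
\end{equation}

Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $k_0$ such that, for $k=3$ and for every $k\ge k_0$, there exist $\delta,K>0$ with the following property. If $G$ is an $n$-vertex $C_{2k-1}$-free graph with
$$\frac{n^2}{4}-\delta n^2\le e(G)\le\frac{n^2}{4}-Kn,$$
then there is an $n$-vertex blow-up $G^*$ of $C_{2k+1}$ with $e(G^*)\ge e(G)$ and $D_2(G^*)\ge D_2(G)$.
\end{thm}

The term $Kn$ cannot be replaced by $o(n)$. Indeed, $T^*(3,n)$ is non-bipartite and has $n^2/4-n+O(1)$ edges. On the other hand, removing a copy of $C_g$ shows that a non-bipartite blow-up of $C_g$ has at most $(n-g)^2/4+2n\le n^2/4-3n/2+O(1)$ edges.

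\begin{cor}
Conjecture \ref{krs} is true for $k=3$ and for all $k\ge k_0$.
\end{cor}

The proof also gives the asymptotic value, whose order differs from the order $t^{3/2}/n$ for triangles.

\begin{cor}\label{asym}
Fix $k=3$ or $k\ge k_0$, and let $t/n\to\infty$ and $t/n^2\to0$. The maximum of $D_2(G)$ over all $n$-vertex $C_{2k-1}$-free graphs with $e(G)\ge n^2/4-t$ is
$$(1+o(1))\frac{t^2}{(k-1)(k-2)n^2}.$$
\end{cor}

A graph as in Theorem \ref{main} consists of a large bipartite part and a small remainder. The bipartite part prescribes the colors of the vertices attached to it. This leads to the following notion.

\begin{defi}
Let $S$ be a graph in which some vertices, called {\em terminals}, have labels $\tau(u)\in\{1,-1\}$. A path between terminals $u$ and $v$ is {\em conflicting} if it has no proper $2$-coloring giving $u$ and $v$ the colors $\tau(u)$ and $\tau(v)$. We call $S$ {\em $m$-rooted} if it has no odd cycle with fewer than $g$ edges and no conflicting path with fewer than $2m$ edges. Let $\beta(S)$ be the least number of monochromatic edges in a coloring $V(S)\to\{1,-1\}$ extending $\tau$.
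\end{defi}

\begin{thm}\label{rooted}
Let $m=1$, or let $m$ be fixed and sufficiently large. Let $S$ be an $m$-rooted graph on $s$ vertices.

(i) $\beta(S)\le s^2/M$.

(ii) If $s\to\infty$ and $\beta(S)=(1-o(1))s^2/M$, then $S$ can be made bipartite by deleting $o(s)$ vertices.
\end{thm}

Parts of our proof resemble the strategy of Yan, Peng and Yuan \cite{YPY}. They choose an extremal non-bipartite subgraph, the core. The neighborhoods of its vertices hardly overlap, which ties the core to the order of the graph, and its extremality restricts the short paths that leave it and return to it. Their cores have bounded order, while our graphs may be quadratically far from bipartite. We work with two other subgraphs, which we also call cores.

For Theorem \ref{rooted}, the core is a shortest odd cycle in a metric in which vertices of large degree are short. Counting neighborhoods shows that it has many neighbors, and its minimality yields a random coloring of these neighbors with few monochromatic edges. Either we can remove them and apply induction, or almost the whole graph winds around the core. In the second case an exact estimate is possible.

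For Theorem \ref{main}, the core is the large bipartite part together with a nearly complete blow-up of a path, found by Theorem \ref{rooted}. As in a strong core, any two of its vertices are joined by short paths of both parities. This determines how the other vertices can be attached to it.

Several standard devices also appear. The random coloring combines the hyperplane rounding of Goemans and Williamson \cite{GW} with partial cuts as used by Trevisan \cite{Tre}. Mapping a metric space to the plane through its distances to a circle is an idea from filling geometry, see \cite{Gro}. Growing balls to find a small cut is a usual tool for making graphs bipartite; see \cite{BESS,Kom} for that problem. Cutting between distance layers is familiar from the work of Even and Tarjan \cite{ET}.

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$, and $d_A(v)=|N(v)\cap A|$. For disjoint sets $A$ and $B$, let $e(A,B)$ be the number of edges between them. Induced subgraphs of $m$-rooted graphs are $m$-rooted, and we write $\beta(W)$ for $\beta(S[W])$.

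\section{Proofs of Theorems \ref{main} and \ref{rooted}}

We first describe the extremal structure. Let $m$ be fixed, let $\sigma\to\infty$, and put
$$p=\frac{\sigma}{2m+2},\qquad q=\frac{\sigma}{2m},\qquad\text{so that}\qquad (m+1)p+mq=\sigma,\quad pq=\frac{\sigma^2}{M}.$$
Disjoint vertex sets $V_0,\dots,V_{2m}$ form a {\em $\sigma$-tube} if $|V_j|=(1+o(1))p$ for even $j$, $|V_j|=(1+o(1))q$ for odd $j$, and every vertex of $V_i$ is adjacent to all but $o(\sigma)$ vertices of $V_j$ whenever $|i-j|=1$. Choosing vertices greedily gives the following.

\begin{fact}\label{tube}
Distinct vertices $u\in V_i$ and $v\in V_j$ of a $\sigma$-tube are joined in the tube by a path with $a$ edges whenever $\max\{2,|i-j|\}\le a\le g$ and $a\equiv i-j\pmod 2$.
\end{fact}

Put $\omega_{2i-1}=\frac{m+1-i}{m(m+1)}$ and $\omega_{2i}=\frac{i}{m(m+1)}$ for $1\le i\le m$. These numbers are positive, are at most $\frac1{m+1}$, and have sum $1$.

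\begin{lem}\label{layers}
Let $L_0,\dots,L_{2m}$ be disjoint vertex sets in an $s$-vertex graph with no odd cycle shorter than $g$. Then
\begin{equation}\label{amgm}
s\ge\sqrt M\sum_{j=1}^{2m}\omega_j\sqrt{|L_{j-1}||L_j|}.
\end{equation}
If $s\le(1+o(1))\sigma$ and $e(L_{j-1},L_j)\ge(1-o(1))\sigma^2/M$ for all $j$, then there is a $\sigma$-tube with $V_j\subseteq L_j$, and it induces a bipartite graph.
\end{lem}

\pf{Lemma \ref{layers}}
For even $i$ and odd $i'$ we have $\sqrt{M|L_i||L_{i'}|}\le(m+1)|L_i|+m|L_{i'}|$. Apply this to $\{i,i'\}=\{j-1,j\}$ and sum with weights $\omega_j$. Every $|L_i|$ gets total coefficient $1$, which proves (\ref{amgm}).

Under the extra assumptions, each of these $2m$ inequalities is asymptotically an equality, and $|L_{j-1}||L_j|=(1+o(1))\sigma^2/M$. So the sets have the required sizes, and only $o(\sigma^2)$ edges are missing between consecutive sets. Deleting $o(\sigma)$ vertices gives a tube. An edge between $V_i$ and $V_j$ with $i-j$ even would lie in an odd cycle with at most $2m+1$ edges, by Fact \ref{tube}.
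\epf

In Lemmas \ref{map}--\ref{exact}, we let $\eps=10^{-5}$, $\eta=10^{-3}$ and $c=\eps^2/60$, we assume that $m$ is sufficiently large, and the constants in $O(\cdot)$ are absolute. Let $S$ be an $m$-rooted graph on $s$ vertices with $\beta(S)>0$ and without isolated vertices. Degrees are taken in $S$.

Form a graph $S^+$ as follows. Add two adjacent vertices $o_1,o_{-1}$ to $S$, and join each terminal $u$ to $o_{\tau(u)}$ by a new path with two edges. Since $\beta(S)>0$, the graph $S^+$ is not bipartite. An odd cycle of $S^+$ either lies in $S$, or contains a conflicting path and at least four new edges. Hence
\begin{equation}\label{girth}
\text{every odd cycle of $S^+$ has at least $g$ edges, and at least $2m$ of them are in $S$.}
\end{equation}

Let $\varphi(x)=2-x$ for $0<x\le1$ and $\varphi(x)=1/x$ for $x\ge1$. Then
\begin{equation}\label{phi}
0<\varphi(x)<2,\qquad x\varphi(x)\le1,\qquad x+\lambda^2\varphi(x)\ge2\lambda\quad\text{for all }\lambda\ge1.
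\end{equation}
For $\Delta>0$, put $\ell(v)=\varphi(d(v)/\Delta)$ for $v\in V(S)$. Give each edge $uv$ of $S$ the {\em weight} $\ell(uv)=(\ell(u)+\ell(v))/2$, and give the new edges weight $0$. The least weight of an odd cycle of $S^+$ is continuous in $\Delta$. It tends to $0$ as $\Delta\to0$, and by (\ref{girth}) its limit as $\Delta\to\infty$ is at least $4m>g$. Fix $\Delta$ so that this least weight is exactly $g$. Then every closed walk with an odd number of edges has weight at least $g$.

Our first core is an odd cycle $C=v_0v_1\cdots v_{\nu-1}v_0$ of weight $g$. We read the indices of the $v_i$ modulo $\nu$, and define $h_i$ for $i\in\mathbb Z$ by $h_0=0$ and $h_{i+1}=h_i+\ell(v_iv_{i+1})$. Thus $h_{i+\nu}=h_i+g$. Let $X$ be the set of vertices of $S$ having a neighbor in $V(C)\cap V(S)$. At most six vertices of $C$ are outside $S$, and all other vertices of $C$ belong to $X$.

\begin{lem}\label{map}
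There is a map $w:V(S^+)\to\mathbb C$ such that $w(v_j)=(-1)^je^{\ii\pi h_j/g}$ for all $j$, and $|w(y)+w(z)|\le\pi\ell(yz)/g$ for every edge $yz$.
\end{lem}

\pf{Lemma \ref{map}}
Put $w=0$ outside the component containing $C$. For $y$ in this component and $x\in\mathbb R$, let $\rho(x,y)$ be the minimum of $|x-h_i|+\ell(P)$ over all $i\in\mathbb Z$ and all walks $P$ from $v_i$ to $y$ whose number of edges has the parity of $i$. This function has period $2g$ in $x$. For an edge $yz$, replacing $i$ by $i\pm\nu$ and extending $P$ by $yz$ shows that
\begin{equation}\label{rho}
|\rho(x,y)-\rho(x+g,z)|\le\ell(yz).
\end{equation}

Let $j$ be even. We claim that $\rho(x,v_j)$ is the distance from $x$ to $h_j+2g\mathbb Z$. Trivial walks give the upper bound. Conversely, given $i$ and a walk $P$ as above ending at $v_j$, choose $j'\equiv j\pmod{2\nu}$ with $|j'-i|\le\nu$. The ends of $P$ are joined by an arc of $C$ with $\nu-|j'-i|$ edges and weight $g-|h_{j'}-h_i|$. This arc and $P$ form an odd closed walk, so $\ell(P)\ge|h_{j'}-h_i|$. The claim follows.

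Now define
$$w(y)=-\frac{\pi^2}{4g^2}\int_0^{2g}\rho(x,y)e^{\ii\pi x/g}\,dx.$$
As $\int_{-g}^g|x|e^{\ii\pi x/g}dx=-4g^2/\pi^2$, the formula for $w(v_j)$ holds for even $j$. It holds for odd $j$ because $v_j=v_{j+\nu}$. For an edge $yz$,
$$w(y)+w(z)=-\frac{\pi^2}{4g^2}\int_0^{2g}\big(\rho(x,y)-\rho(x+g,z)\big)e^{\ii\pi x/g}\,dx.$$
By (\ref{rho}), the component of this integral in any direction is at most $\ell(yz)\int_0^{2g}|\cos(\pi x/g)|dx=4g\ell(yz)/\pi$.
\epf

The map $w$ lets us unwind the graph near $C$. Let $\Gamma$ be an induced subgraph of $S^+$ which contains $C$ and on which $|w|\ge1/2$. For an edge $yz$ of $\Gamma$, the angle between $w(y)$ and $-w(z)$ is at most $2\arcsin(2\pi/g)\le5\pi/g$. Define the {\em cover} $\widehat\Gamma$ as follows. Its vertices are the pairs $(y,h)\in V(\Gamma)\times\mathbb R$ for which $w(y)e^{-\ii\pi h/g}$ is real. We call such a pair a {\em lift} of $y$ of {\em height} $h$, and its {\em sign} is the sign of this real number. Join $(y,h)$ and $(z,h')$ if $yz\in E(\Gamma)$ and $|h-h'|\le5$.

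The heights of the lifts of a vertex form a coset of $g\mathbb Z$. Each edge $yz$ of $\Gamma$ gives an order-preserving perfect matching between the lifts of $y$ and those of $z$. Adjacent vertices of $\widehat\Gamma$ have opposite signs, so $\widehat\Gamma$ is bipartite. The vertices $\hat v_i=(v_i,h_i)$, $i\in\mathbb Z$, form a path. For a vertex $y$ of $\widehat\Gamma$, let $h(y)$ be its height, and let $y^+$ be the lift of the same vertex at height $h(y)+g$. Let $\dist$ be the ordinary, unweighted distance in $\widehat\Gamma$. Since $y$ and $y^+$ have opposite signs, a path between them projects to an odd closed walk. By (\ref{girth}),
\begin{equation}\label{period}
\dist(y,y^+)\ge g.
\end{equation}

Every vertex of $X$ has $|w|\ge1-2\pi/g$, so the cover in the next lemma is defined.

\begin{lem}\label{volume}
We have $2|X|/\Delta\ge g-O(1)$. Moreover, if $2|X|/\Delta\le(1+\eps^2)g$, then in the cover of $S^+[X\cup V(C)]$,
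$$\dist(\hat v_i,\hat v_j)\le h_j-h_i+2\eps g\qquad\text{whenever }i\le j\le i+\nu.$$
\end{lem}

\pf{Lemma \ref{volume}}
Put $\Lambda=h_j-h_i$, $d_1=\dist(\hat v_i,\hat v_j)$ and $d_2=\dist(\hat v_j,\hat v_{i+\nu})$. Then $d_1+d_2\ge g$ by (\ref{period}). On the arc $\hat v_i\cdots\hat v_j$, choose one vertex at each distance $0,\dots,d_1-1$ from $\hat v_i$. On the arc $\hat v_j\cdots\hat v_{i+\nu}$, choose one vertex at each distance $0,\dots,d_2-1$ from $\hat v_j$. Discard the $O(1)$ chosen vertices that are not lifts of vertices of $S$. As the cover is bipartite, each of its vertices is adjacent to at most two chosen vertices of each arc.

For a chosen vertex $y$, put $a_y=1/4$ if $h(y)$ is within $10$ of $h_i$, $h_j$ or $h_i+g$, and $a_y=1$ otherwise. For $u\in X$, consider the sum of $a_y$ over the chosen $y$ adjacent to a lift of $u$. At most two lifts of $u$ are involved, so the sum has at most eight terms. If one term equals $1$, then only one lift and one arc are involved, and there are at most two terms. In both cases the sum is at most $2$. Writing $d(y)$ and $\ell(y)$ for the values at the projection of $y$, we get $\sum_ya_yd(y)\le2|X|$.

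Let $1\le\lambda\le2$. By (\ref{phi}), applied with $\lambda/a_y$, we have $a_yd(y)/\Delta\ge2\lambda-\lambda^2\ell(y)/a_y$. The sum of $\ell(y)/a_y$ is at most $\Lambda+O(1)$ on the first arc and at most $g-\Lambda+O(1)$ on the second. Using the parameter $\lambda$ on the first arc and the parameter $1$ on the second, we obtain
\begin{align*}
2|X|/\Delta&\ge2\lambda d_1-\lambda^2\Lambda+2d_2-(g-\Lambda)-O(1)\\
&\ge g+2(\lambda-1)(d_1-\Lambda)-(\lambda-1)^2g-O(1).
\end{align*}
Take $\lambda=1$ for the first assertion and $\lambda=1+\eps$ for the second.
\epf

\begin{lem}\label{dichotomy}
At least one of the following holds.

(i) There is a proper subset $S'$ of $V(S)$ with $\beta(S)\le\beta(S')+(1-c)(s^2-|S'|^2)/M$.

(ii) There is a set $W\subseteq V(S)$ with $|W|\ge s/2$ and $e(W,V(S)\setminus W)\le|W|(s-|W|)/M$ such that $|w|\ge1/2$ on $\Gamma=S^+[W\cup V(C)]$, and all vertices $y,z$ of $\widehat\Gamma$ satisfy
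\begin{equation}\label{coarse}
\begin{split}
\dist(y,z)&\ge\min\{|h(y)-h(z)|,\,g\}-\eta g,\\
\dist(y,z)&\le|h(y)-h(z)|+\eta g\qquad\text{if }|h(y)-h(z)|\le g.
\end{split}
\end{equation}
\end{lem}

\pf{Lemma \ref{dichotomy}}
Let $r_0=1-3\pi/g$. Choose independently and uniformly a complex number $\zeta$ of modulus $1$ and a number $r\in(0,r_0)$. For $z\in\mathbb C$, let $\psi(z)$ be the sign of $\operatorname{Re}(\zeta z)$ if $|z|>r$, and let $\psi(z)=0$ otherwise. Then $\gamma(z,z')=\frac12\mathbb E|\psi(z)-\psi(z')|$ is a continuous pseudometric. If $0<|z|\le|z'|$ and $\alpha$ is the angle between $z$ and $z'$, then
$$\gamma(z,z')=\frac12\,\mathbb P(|z|\le r<|z'|)+\frac{\alpha}{\pi}\,\mathbb P(r<|z|).$$
Subdivide the segment $zz'$ finely and use the triangle inequality. In polar coordinates, a short piece contributes at most $\frac{1}{\pi r_0}\big(\frac\pi2\big|d|z|\big|+|z||d\alpha|\big)$ to first order, and the first term is absent outside the disc $|z|<r_0$. Since $\sqrt{1+\pi^2/4}<1.87$, we get
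\begin{equation}\label{gamma}
\gamma(z,z')\le1.87\,\frac{|z-z'|}{\pi r_0},
\end{equation}
and the factor $1.87$ can be omitted if the segment avoids that disc.

Give $u\in V(S)$ the color $\psi(w(u))$, where $0$ means uncolored. All of $X$ is colored. Let an edge cost $1$ if both ends are colored alike, $1/2$ if exactly one end is colored, and $0$ otherwise. The expected cost of $uv$ is $\gamma(w(u),-w(v))$. By Lemma \ref{map}, the segment from $w(u)$ to $-w(v)$ splits into an initial piece of length at most $\pi\ell(u)/(2g)$, which we charge to $u$, and a final piece of length at most $\pi\ell(v)/(2g)$, which we charge to $v$. If $u\in X$, then the pieces charged to $u$ avoid the disc $|z|<r_0$. Since $\ell(u)d(u)\le\Delta$, some outcome has total cost at most
\begin{equation}\label{cost}
\frac{\Delta}{2gr_0}\big(|X|+1.87(s-|X|)\big)=\frac{1+O(1/g)}{M}\cdot\frac{g\Delta}{2}\cdot\big(2s-|X|-0.13(s-|X|)\big).
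\end{equation}

Let $S'$ be the uncolored set of this outcome. Every terminal $u$ has $w(u)=\tau(u)w(o_1)$. Hence either all terminals are in $S'$, or they are colored by $\tau$ or by $-\tau$. Color $S'$ optimally, choose the better of the two relative signs of the two colorings, and reverse all colors if necessary. This shows that $\beta(S)-\beta(S')$ is at most (\ref{cost}).

Put $\eps'=\eps^2/3$. By Lemma \ref{volume}, $g\Delta/2\le(1+O(1/g))|X|$. If $|X|\le(1-\eps')s$ or $g\Delta/2\le(1-\eps')|X|$, then (\ref{cost}) is at most
$$(1+O(1/g))(1-0.065\eps')\frac{|X|(2s-|X|)}{M}\le(1-c)\frac{s^2-|S'|^2}{M},$$
and (i) holds. So we may assume that $s-|X|\le\eps's$ and $2|X|/\Delta\le(1+\eps^2)g$.

Let $W_j$ be the set of vertices at distance at most $j$ from $X$ in $S$. Put $x_j=2M(s-|W_j|)/s$ and $a=\lceil2\eps g\rceil$. Suppose that $e(W_j,V(S)\setminus W_j)>|W_j|(s-|W_j|)/M$ for all $1\le j\le2a+1$. These edges join two consecutive distance layers and $|W_j|\ge s/2$, so
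$$(x_{j-1}-x_j)(x_j-x_{j+1})>x_j\qquad(1\le j\le2a+1).$$
This gives $x_{j-1}>1$ and $x_{j-1}-x_{j+1}>2\sqrt{x_{j+1}}$. Hence $\sqrt{x_{j-1}}\ge\sqrt{x_{j+1}}+1/2$ for $j\le2a-1$, and so $\sqrt{x_0}>\eps g$. But $x_0\le2M\eps'<\eps^2g^2$, a contradiction. Thus some $W=W_j$ with $j\le5\eps g$ satisfies the required bound on the cut.

Every vertex of $\Gamma=S^+[W\cup V(C)]$ is joined to $C$ by a path in $\Gamma$ with at most $6\eps g$ edges. So $|w|\ge1-12\pi\eps\ge1/2$ on $\Gamma$. Each vertex of $\widehat\Gamma$ is within distance $6\eps g$ of some $\hat v_i$, and their heights differ by at most $30\eps g$. If $|h(y)-h(z)|\le g$, then at most two applications of Lemma \ref{volume} give
$$\dist(y,z)\le|h(y)-h(z)|+76\eps g.$$
If $h(y)\le h(z)\le h(y)+g$, then this bound and (\ref{period}) give $\dist(y,z)\ge g-\dist(z,y^+)\ge h(z)-h(y)-76\eps g$. Finally, if $h(z)>h(y)+g$, then every path from $y$ to $z$ has a vertex of height in $[h(y)+g-5,h(y)+g]$, so $\dist(y,z)\ge g-5-76\eps g$. This proves (\ref{coarse}).
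\epf

The next lemma is the exact step for rooted graphs. It uses the fact that odd cycles are five edges longer than the shortest possible conflicting paths.

\begin{lem}\label{exact}
Let $W$ be as in Lemma \ref{dichotomy} (ii), and suppose that $\beta=\beta(W)>0$. Then there are $x\ge0$ and disjoint sets $L_0,\dots,L_{2m}\subseteq W$ such that
$$e(L_{j-1},L_j)\ge(1-x)\beta\quad(1\le j\le2m)\qquad\text{and}\qquad|W|\ge\Big(1+\frac{\min\{x,1\}}{20}\Big)\sqrt{M\beta}.$$
\end{lem}

\pf{Lemma \ref{exact}}
Let $T$ be the set of terminals in $W$. If there are none, let $T$ consist of one arbitrary vertex of $W$, with label $1$. After adding a constant to all heights, we may assume that the lifts of $T$ have heights in $g\mathbb Z$. Let $T_0$ and $T_1$ be the sets of lifts of $T$ at heights $0$ and $g$. Up to a global reversal, the signs equal $\tau$ on $T_0$ and $-\tau$ on $T_1$. So a path from $T_0$ to $T_1$ projects to a walk that can be completed to an odd closed walk of $S^+$ by at most five edges. By (\ref{girth}), $\dist(T_0,T_1)\ge2m$.

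Let $\widehat W$ be the subgraph of $\widehat\Gamma$ induced by the lifts of $W$. Distances are still measured in $\widehat\Gamma$. Call $Q\subseteq V(\widehat W)$ a {\em separation} if it contains $T_0$, is disjoint from $T_1$, and meets the lifts of each vertex of $W$ in a nonempty proper initial segment in the order of height. Its {\em cut} is the set of edges of $\widehat W$ with exactly one end in $Q$.

The cut of every separation has at least $\beta$ edges. To see this, color each vertex of $W$ with the sign of its last lift in $Q$. Up to a reversal, this coloring extends $\tau$. If an edge has no lift in the cut, then the last lifts of its ends are adjacent, so the edge is properly colored.

Call a separation {\em narrow} if, for some $z\in[10\eta g,(1-10\eta)g]$, it contains all vertices of height less than $z-3\eta g$ and no vertex of height greater than $z+3\eta g$. For example, $\{y:h(y)<g/2\}$ is narrow. Let $\partial^-Q$ and $\partial^+Q$ be the sets of ends of cut edges inside and outside $Q$. Choose a narrow separation $Q$ with $|\partial^-Q||\partial^+Q|$ minimum, and write this minimum as $(1+x)\beta$, where $x\ge0$.

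Some $v\in\partial^+Q$ has at least $\beta/|\partial^+Q|$ neighbors in $\partial^-Q$. Call an edge of the cut of $Q$ {\em irregular} if its end in $Q$ is not adjacent to $v$. There are at most $|\partial^-Q||\partial^+Q|-\beta=x\beta$ irregular edges. Put $f(y)=\dist(y,T_0)$ and $i=f(v)$, and define on $\widehat W$
$$\theta(y)=\begin{cases}\min\{f(y),\ i+2-\dist(y,v)\}&\text{if }y\in Q,\\ \max\{f(y),\ i-2+\dist(y,v)\}&\text{if }y\notin Q.\end{cases}$$
Then $\theta\le0$ on $T_0$ and $\theta\ge2m$ on $T_1$.

\begin{claim}\label{lip}
If $yy'$ is an edge of $\widehat W$ that is not irregular, then $|\theta(y)-\theta(y')|\le1$.
\end{claim}

\pf{Claim \ref{lip}}
This is clear if the edge is not in the cut of $Q$. Otherwise let $y\in Q$, so that $y$ is adjacent to $v$. Then $|f(y)-i|\le1$, and hence $\theta(y)=f(y)$. Also $\dist(y',v)\le2$, so $f(y)-1\le\theta(y')\le\max\{f(y)+1,i\}=f(y)+1$.
\epf

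We next compare $\theta$ with the height. The ends of the cut edges of $Q$ have heights within $4\eta g$ of the number $z$ associated with $Q$. Hence $6\eta g\le h(v)\le(1-6\eta)g$, and $|i-h(v)|\le\eta g$ by (\ref{coarse}). Call $y$ {\em close} if $|h(y)-h(v)|\le8\eta g$. Both ends of each irregular edge are close. A vertex that is not close belongs to $Q$ exactly when its height is less than $h(v)$. Substituting (\ref{coarse}) into the definition of $\theta$ gives the following.
\begin{enumerate}
\item[(a)] If $y$ is close, then $h(y)$ and $\theta(y)$ are both within $9\eta g$ of $i$.
\item[(b)] If $y$ is not close and $0\le h(y)\le g$, then $|\theta(y)-h(y)|\le2\eta g$.
\item[(c)] If $h(y)<0$, then $y\in Q$ and $\theta(y)<\max\{h(y)+3\eta g,\,0\}$.
\item[(d)] If $h(y)>g$, then $y\notin Q$ and $\theta(y)>\min\{h(y)-3\eta g,\,g\}$.
\end{enumerate}

\begin{claim}\label{inj}
If $y$ and $y'$ are lifts of the same vertex with $h(y)<h(y')$, then $\theta(y)<0$ or $\theta(y')>2m$.
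\end{claim}

\pf{Claim \ref{inj}}
Suppose not. By (c) and (d), $h(y)>-3\eta g$ and $h(y')<g+3\eta g$. So $y'=y^+$ and $|h(y)|<3\eta g$. As $Q$ is narrow, $y\in Q$ and $y'\notin Q$. The definition of $\theta$ now gives $\dist(y,v)\le i+2$ and $\dist(y',v)\le2m+2-i$. Thus $\dist(y,y^+)\le2m+4<g$, contrary to (\ref{period}).
\epf

For $0\le j\le2m$, let $L_j$ be the projection of $\{y:\theta(y)=j\}$ to $W$. By Claim \ref{inj}, the projection is injective on $\{y:0\le\theta(y)\le2m\}$, so the sets $L_j$ are disjoint. By Claim \ref{inj}, (c) and (d), the set $Q_j=\{y:\theta(y)<j\}$ is a separation for $1\le j\le2m$. By Claim \ref{lip}, each edge of its cut is irregular or joins the levels $j-1$ and $j$. Hence $e(L_{j-1},L_j)\ge(1-x)\beta$.

Suppose in addition that $10\eta g\le j\le(1-10\eta)g$ and $|j-i|>10\eta g$. Then (a)--(d) show that $Q_j$ is narrow, with $z=j$, and (a) shows that its cut contains no irregular edge. By the choice of $Q$, we get $|L_{j-1}||L_j|\ge(1+x)\beta$. At most $40\eta g+3$ indices $j$ fail these conditions, and their weights $\omega_j$ have sum less than $1/4$. So (\ref{amgm}) yields
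$$|W|\ge\sqrt{M\beta}\Big(\frac34\sqrt{1+x}+\frac14\sqrt{\max\{1-x,0\}}\Big).$$
The last factor is concave on $[0,1]$, equals $1$ at $x=0$, and exceeds $1.05$ for $x\ge1$. The lemma follows.
\epf

\pf{Theorem \ref{rooted}}
\textbf{Case (i).} $m=1$.

Color the non-terminals uniformly at random. No edge between terminals is conflicting, so $\beta(S)\le e(S)/2\le s^2/8$ by Mantel's theorem. If $\beta(S)=(1-o(1))s^2/8$, then some edge $uv$ has $d(u)+d(v)\ge4e(S)/s=(1-o(1))s$. The sets $N(u)$ and $N(v)$ are disjoint and independent, as required.

\textbf{Case (ii).} $m$ is sufficiently large.

Call $W\subseteq V(S)$ {\em layered} if $\beta(W)=0$ or $W$ satisfies the conclusion of Lemma \ref{exact}. A layered set has $\beta(W)\le|W|^2/M$. We show by induction on $s$ that there is a layered set $W$ with
\begin{equation}\label{ind}
\beta(S)\le\beta(W)+(1-c)\frac{s^2-|W|^2}{M}.
\end{equation}
This implies part (i) of the theorem.

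If $\beta(S)=0$, take $W=V(S)$. If $S$ has an isolated vertex, delete it and apply induction. Otherwise apply Lemma \ref{dichotomy}. In its first alternative, apply induction to $S'$. In its second alternative, $W$ is layered by Lemma \ref{exact}. Put $s'=s-|W|\le s/2$. Coloring $W$ and its complement separately, and using induction for the complement, we get
$$\beta(S)\le\beta(W)+\frac{s'^2}{M}+\frac{|W|s'}{M}=\beta(W)+\frac{ss'}{M}\le\beta(W)+\frac23\cdot\frac{s^2-|W|^2}{M}.$$
This proves (\ref{ind}).

If $\beta(S)=(1-o(1))s^2/M$, then (\ref{ind}) forces $|W|=(1-o(1))s$ and $\beta(W)=(1-o(1))s^2/M$. So $x=o(1)$ in Lemma \ref{exact}. Lemma \ref{layers} with $\sigma=s$ now gives a bipartite induced subgraph on $(1-o(1))s$ vertices.
\epf

From now on $k$ is fixed, $m=k-2$ is as in Theorem \ref{rooted}, and implicit constants may depend on $k$. Asymptotic notation refers to a sequence of graphs. The next lemma provides our second core.

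\begin{lem}\label{core}
Let $\sigma\to\infty$ and $\sigma=o(n)$. Let $G$ be an $n$-vertex $C_{2k-1}$-free graph with $e(G)\ge n^2/4-\sigma n/2$. Then $D_2(G)\le(1+o(1))\sigma^2/M$. If $D_2(G)=(1+o(1))\sigma^2/M$, then $V(G)$ has a partition into sets $A,B,V_0,\dots,V_{2m},Z$ with the following properties.

(i) $A$ and $B$ are independent, and $G[A\cup B]$ has minimum degree at least $0.45n$.

(ii) $V_0,\dots,V_{2m}$ form a $\sigma$-tube, and $|Z|=o(\sigma)$.

(iii) Every vertex of $V_0$ has at least $(1-o(1))q$ neighbors in $A$, and every vertex of $V_{2m}$ has at least $(1-o(1))q$ neighbors in $B$.
\end{lem}

\pf{Lemma \ref{core}}
The forbidden cycle has $2m+3$ edges. Repeatedly delete a vertex whose current degree is less than $0.45n$. If $j=\lceil11\sigma\rceil$ deletions were possible, then Theorem \ref{known} (i) would give $n^2/4-\sigma n/2-0.45nj\le(n-j)^2/4$, which is false. So the set $Y$ of deleted vertices has size $O(\sigma)$. By Theorem \ref{known} (ii), the set $H=V(G)\setminus Y$ induces a bipartite graph. Let $A$ and $B$ be its sides. Then (i) holds, and $d_H(u)<0.45n$ for $u\in Y$. Both sides have size $(1/2+o(1))n$, since $e(A,B)=(1/4-o(1))n^2$. Two vertices on the same side have at least $0.35n$ common neighbors. Hence
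\begin{equation}\label{paths}
\parbox{0.84\textwidth}{distinct vertices on the same side are joined by a path with $a$ edges for every even $a\in[2,g]$, and vertices on opposite sides for every odd $a\in[3,g]$.}
\end{equation}
These paths lie in $H$ and can avoid any $o(n)$ other vertices. In particular, no vertex has neighbors in both $A$ and $B$.

\begin{claim}\label{root}
There are disjoint sets $R_A,R_B$, with union $R$, such that $n-|R|\le(1+o(1))\sigma$, $R_A\cap H\subseteq A$, $R_B\cap H\subseteq B$, and (\ref{paths}) holds for the sides $R_A,R_B$, with paths in $G$ that avoid any given $g$ vertices outside $R$.
\end{claim}

\pf{Claim \ref{root}}
Let $\bar e$ be the number of non-adjacent pairs in $A\times B$. From $e(G)\le(n-|Y|)^2/4-\bar e+\sum_{u\in Y}d_H(u)+|Y|^2$ we get
\begin{equation}\label{deficit}
\bar e+\sum_{u\in Y}\Big(\frac n2-d_H(u)\Big)\le(1+o(1))\frac{\sigma n}{2}.
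\end{equation}
Put $\xi=(\sigma/n)^{1/3}$. Let $H_1$ be the set of vertices of $H$ with more than $\xi n$ non-neighbors on the opposite side. By (\ref{deficit}), $|H_1|=O(\sigma/\xi)=O(\xi^2n)$. Let $Y_1=\{u\in Y:d_H(u)\ge3\xi n\}$. Choose $x\in B\setminus H_1$ and $y\in A\setminus H_1$ uniformly at random, and put
$$R_A=(A\setminus H_1)\cup\big(N(x)\cap(H_1\cup Y_1)\big),\qquad R_B=(B\setminus H_1)\cup\big(N(y)\cap(H_1\cup Y_1)\big).$$
A vertex $u\in Y$ is outside $R$ with probability $1-2d_H(u)/n+o(1)$. The expected size of $H_1\setminus R$ is at most $(2+o(1))\bar e/n$, because only non-adjacent pairs with exactly one end in $H_1$ contribute. By (\ref{deficit}), some choice has $n-|R|\le(1+o(1))\sigma$.

Every vertex of $R_A$ has at least $3\xi n$ neighbors in $B$. Two vertices of $R_A$ have at least $2\xi n$ common neighbors if one of them is in $A\setminus H_1$. Otherwise they have the common neighbor $x\in R$. The same holds for $R_B$, so we have the case $a=2$. For $u\in R_A$ and $u'\in R_B$, take a neighbor $b\ne u'$ of $u$ in $B\setminus H_1$. It has at least $2\xi n$ common neighbors with $u'$, which gives the case $a=3$. For $a\ge4$, take distinct neighbors in $H$ of the two given vertices and join them inside $H$.
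\epf

By Claim \ref{root}, $R_A$ and $R_B$ are independent, and no vertex outside $R$ has neighbors in both. By Theorem \ref{known} (iii), we can delete $o(\sigma^2)$ edges of $G-R$ to obtain a graph $S$ with no odd cycle shorter than $g$. Make $u\in V(S)$ a terminal with label $1$ if it has at least two neighbors in $R_A$, and with label $-1$ if it has at least two neighbors in $R_B$.

Then $S$ is $m$-rooted. Indeed, a conflicting path with fewer than $2m$ edges extends to a path between distinct vertices of $R$. This path has an odd number of edges, at most $2m+1$, if its ends are on the same side. It has an even number of edges, at most $2m$, if they are on opposite sides. In either case Claim \ref{root} completes it to a $C_{2m+3}$.

Coloring $R_A$ with $-1$ and $R_B$ with $1$ shows that $D_2(G)\le\beta(S)+o(\sigma^2)$. The first assertion of the lemma now follows from Theorem \ref{rooted} (i).

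Suppose that $D_2(G)=(1+o(1))\sigma^2/M$. Then $|V(S)|=(1+o(1))\sigma$. By Theorem \ref{rooted} (ii), deleting $o(\sigma)$ vertices leaves a bipartite graph $S_0$, and $\beta(S_0)\ge(1-o(1))\sigma^2/M$. Fix a proper coloring $\chi$ of $S_0$ with $\pm1$. Let $L_0$ be the set of terminals of $S_0$ on which $\chi=\tau$, and let $L_j$ be the set of vertices at distance $j$ from $L_0$ in $S_0$. A path from $L_0$ to any other terminal is conflicting, so $L_1,\dots,L_{2m-1}$ contain no terminals. For $1\le j\le2m$, the coloring that equals $\chi$ on $L_0\cup\dots\cup L_{j-1}$ and $-\chi$ elsewhere extends $\tau$. Hence $e(L_{j-1},L_j)\ge\beta(S_0)$, and Lemma \ref{layers} gives a $\sigma$-tube with $V_j\subseteq L_j$. The coloring $\chi$ is constant on $V_0\cup V_{2m}$ by Fact \ref{tube}. By the symmetry between $A$ and $B$, we may assume that this constant is $1$. So all vertices of $V_0$ have label $1$, and the terminals in $V_{2m}$ have label $-1$.

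Color $R$ as before, color the tube by $-\chi$, and color the other vertices in any way that agrees with $\tau$. Then recolor those vertices of $V_0$ that have more than $|V_1|$ neighbors in $R_A$. We get
$$(1-o(1))pq\le D_2(G)\le\sum_{u\in V_0}\min\{d_{R_A}(u),|V_1|\}+o(\sigma^2).$$
So all but $o(\sigma)$ vertices of $V_0$ have at least $(1-o(1))q$ neighbors in $R_A$. Coloring the tube by $\chi$ gives the same conclusion for $V_{2m}$ and $R_B$. Remove the exceptions from the tube.

Let $N_A$ be the set of vertices of $R_A$ with a neighbor in $V_0$, and let $N_B$ be the set of vertices of $R_B$ with a neighbor in $V_{2m}$. By Fact \ref{tube}, an edge between $N_A$ and $N_B$ would lie in a $C_{2m+3}$, so there is none. Let $\bar e'$ be the number of other non-adjacent pairs in $R_A\times R_B$. Every vertex of $V_1\cup\dots\cup V_{2m-1}$ has at most one neighbor in $R$. Therefore
$$e(G)\le|R_A||R_B|-\bar e'-|N_A||N_B|+|V_0||N_A|+|V_{2m}||N_B|+o(\sigma n).$$
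As $|R_A||R_B|\le n^2/4-\sigma n/2+o(\sigma n)$, it follows that
$$\bar e'+(|N_A|-|V_{2m}|)(|N_B|-|V_0|)\le o(\sigma n).$$
Both factors are at least $q-p-o(\sigma)=\Omega(\sigma)$. Hence $|N_A|,|N_B|=o(n)$ and $\bar e'=o(\sigma n)$. So the vertices of the tube have degree $o(n)$ and lie in $Y$. Each vertex of $R\cap Y$ is in at least $0.04n$ of the pairs counted by $\bar e'$, so $|R\cap Y|=o(\sigma)$. Let $Z$ be the set of vertices of $Y$ outside the tube. Then (ii) and (iii) hold.
\epf

Take a partition as in Lemma \ref{core}, and write $V_{-1}=A$ and $V_{2m+1}=B$. The core is $G-Z$. An {\em $a$-ear of type $(i,j)$}, where $-1\le i\le j\le2m+1$, is a path with $a$ edges whose inner vertices are in $Z$ and whose ends are distinct and lie in $V_i$ and $V_j$.

\begin{fact}\label{ear}
Suppose that $G$ has an $a$-ear of type $(i,j)$, where $1\le a\le3$.

(i) If $a\equiv j-i\pmod2$, then $j-i\le a$.

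(ii) If $a\not\equiv j-i\pmod2$, then either $i=-1$ and $j\ge2m+2-a$, or $j=2m+1$ and $i\le a-2$.
\end{fact}

\pf{Fact \ref{ear}}
Otherwise we join the ends in the core by a path with $2m+3-a$ edges, which gives a $C_{2m+3}$. In (i), go down from $V_i$ to $A$ and up from $V_j$ to $B$, and use (\ref{paths}) with $j-i-a+1\ge3$ edges. In (ii), use Fact \ref{tube} if both ends are in the tube, and use (\ref{paths}) if both are in $A$ or both are in $B$. If $i=-1$ and $0\le j\le2m$, go down from $V_j$ to a new vertex of $A$, and use (\ref{paths}) with $2m+2-a-j\ge2$ edges. The case $j=2m+1$, $0\le i\le 2m$ is symmetric. For the type $(-1,2m+1)$ there is nothing to prove in (ii).
\epf

We can now prove the main theorem.

\medskip
\pf{Theorem \ref{main}}
Suppose that the theorem fails. Then there is a sequence of counterexamples $G$ with $e(G)=n^2/4-\sigma n/2$, where $\sigma\to\infty$ and $\sigma=o(n)$. For each fixed $\alpha\in(0,1)$, the graph in (\ref{example}) with $s=(\alpha+o(1))\sigma$ has more edges than $G$. Hence $D_2(G)\ge(1-o(1))\sigma^2/M$, and we can take the partition of Lemma \ref{core}.

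For $u\in Z$, let $I(u)$ and $J(u)$ be the sets of indices $j\in[-1,2m+1]$ for which $u$ has at least one, respectively at least two, neighbors in $V_j$. By Fact \ref{ear},
\begin{equation}\label{pairs}
\text{every pair in $I(u)$ has the form $\{j-1,j+1\}$, $\{-1,2m\}$ or $\{0,2m+1\}$.}
\end{equation}
These pairs form a cycle of length $2m+3\ge5$, so $|I(u)|\le2$. Define
\begin{align*}
U_j&=V_j\cup\{u\in Z:J(u)=\{j-1,j+1\}\}\qquad(0\le j\le2m),\\
B^*&=B\cup\{u\in Z:-1\in J(u)\text{ and $u$ has no neighbor in }U_1\},\\
A^*&=A\cup\{u\in Z:2m+1\in J(u)\text{ and $u$ has no neighbor in }U_{2m-1}\}.
\end{align*}
These sets are disjoint by (\ref{pairs}). Let $Z_0$ be the set of remaining vertices, and let $r=|Z_0|=o(\sigma)$.

If $J(u)=\{-1,2m\}$, then $u\in B^*$. Indeed, a neighbor of $u$ in $U_1$ would lie in $Z$ and give a $3$-ear of type $(0,2m)$, contrary to Fact \ref{ear} (ii). Similarly, $J(u)=\{0,2m+1\}$ implies $u\in A^*$. Therefore
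\begin{equation}\label{single}
|J(u)|\le1\qquad\text{for every }u\in Z_0.
\end{equation}

\begin{claim}\label{cyclic}
Every edge of $G-Z_0$ joins two consecutive sets of the cyclic sequence $A^*,U_0,\dots,U_{2m},B^*$.
\end{claim}

\pf{Claim \ref{cyclic}}
Consider first an edge between $U_i$ and $U_j$, where $i\le j$. If $j-i$ is even, extend the edge at each end lying in $Z$ to a vertex of the tube. We can keep the ends distinct, as there are two choices each time. The resulting ear contradicts Fact \ref{ear} (ii). If $j-i\ge3$ is odd, extend the edge at the ends lying in $Z$ to $V_{i-1}$ and $V_{j+1}$ respectively. This contradicts Fact \ref{ear} (i).

The set $B^*$ is independent. Indeed, by (\ref{pairs}) an edge in $B^*$ would have both ends in $Z$, and it would give a $3$-ear of type $(-1,-1)$.

Suppose that $u\in B^*$ is adjacent to $u'\in U_j$, where $j\le2m-1$. If $u\in B$, then Fact \ref{ear} excludes $u'\in V_j$, and $|I(u')|\le2$ excludes $u'\in Z$. So $u\in Z$. Then $j\ne1$ by the definition of $B^*$, and $u'\in Z$ by (\ref{pairs}). If $j$ is odd, we get a $3$-ear of type $(-1,j+1)$, contrary to Fact \ref{ear} (i). If $j$ is even, we get a $3$-ear of type $(-1,j-1)$, contrary to Fact \ref{ear} (ii). The arguments for $A^*$ are symmetric.
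\epf

We now split $A^*$ and $B^*$ to obtain $g$ classes. Call $u\in U_0$ {\em full} if it is adjacent to more than two thirds of $V_1$, and call $u\in U_{2m}$ {\em full} if it is adjacent to more than two thirds of $V_{2m-1}$. All vertices of $V_0\cup V_{2m}$ are full. Let $U_{-1}$ be the set of vertices of $A^*$ with a full neighbor in $U_0$, and let $U_{2m+1}$ be the set of vertices of $B^*$ with a full neighbor in $U_{2m}$. Put $U_{2m+2}=A^*\setminus U_{-1}$ and $U_{-2}=B^*\setminus U_{2m+1}$. Let $F$ be the blow-up of $C_g$ with classes $U_{-2},\dots,U_{2m+2}$, and put $n_j=|U_j|$.

A full vertex of $U_0$ and a full vertex of $U_{2m}$ are joined through the tube by a path with $2m$ edges. For $m=1$ this holds because they have a common neighbor in $V_1$, and for $m\ge2$ it follows from Fact \ref{tube}. Hence $G$ has no edge between $U_{-1}$ and $U_{2m+1}$. By Lemma \ref{core} (i) and (iii),
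\begin{equation}\label{sizes}
n_{-1},\,n_{2m+1}\ge(1-o(1))q\qquad\text{and}\qquad n_{-2},\,n_{2m+2}\ge0.45n.
\end{equation}
For the second bound, note that a vertex of $B\cap U_{2m+1}$ has at least $0.45n$ neighbors in $A$, none of them in $U_{-1}$, and argue symmetrically for $A\cap U_{-1}$.

\begin{claim}\label{edges}
$e(G)\le e(F)+r(n_{-1}+n_{2m+1})$.
\end{claim}

\pf{Claim \ref{edges}}
Call $a\in U_{2m+2}$ {\em blocked} if it is adjacent to a vertex $u\in Z\cap(U_0\cup Z_0)$ having a neighbor $u_1\in U_1$. In this case there is a path $auu_1u_2\cdots u_{2m}$ with $u_j\in V_j$ for $j\ge2$. Since $G$ is $C_{2m+3}$-free, $a$ has no neighbor in the set $N(u_{2m})\cap B\subseteq U_{2m+1}$. So at least $(1-o(1))q$ edges of $F$ between $a$ and $U_{2m+1}$ are missing from $G$. In comparison, every edge of $E(G)\setminus E(F)$ at $a$ ends in $Z$, so there are only $o(\sigma)$ of these. Define blocked vertices of $U_{-2}$ symmetrically. The missing edges found for different blocked vertices are different. Thus the edges of $E(G)\setminus E(F)$ at blocked vertices number at most $|E(F)\setminus E(G)|$.

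By Claim \ref{cyclic}, an edge of $G-Z_0$ that is not in $F$ joins a non-full vertex of $U_0\cup U_{2m}$ to a blocked vertex. It remains to count the unblocked neighbors of a vertex $u\in Z_0$. By (\ref{single}), all but $o(\sigma)$ neighbors of $u$ lie in a single set $V_j$ with $j\in J(u)$. If $0\le j\le2m$, then $|V_j|\le(1+o(1))q$. If $j=-1$, then $u$ has a neighbor in $U_1$ because $u\notin B^*$, so its unblocked neighbors in $A$ lie in $U_{-1}$. The case $j=2m+1$ is symmetric. By (\ref{sizes}), $u$ has at most $\max\{n_{-1},n_{2m+1}\}+o(\sigma)\le n_{-1}+n_{2m+1}$ unblocked neighbors.
\epf

\begin{claim}\label{cuts}
$D_2(G)\le n_in_{i+1}+r\cdot o(\sigma)$ for every $-1\le i\le2m$.
\end{claim}

\pf{Claim \ref{cuts}}
Number the sets in Claim \ref{cyclic} from $-1$ to $2m+1$. Color them alternately around the cycle, with the sets $i$ and $i+1$ getting the same color. If $0\le i\le2m-1$, then $G-Z_0$ has at most $n_in_{i+1}$ monochromatic edges. If $i=-1$, reverse the colors of the non-full vertices of $U_0$. Then every monochromatic edge meets $U_0$. A full vertex is in at most $n_{-1}$ of them, and a non-full vertex is in at most $\frac23|V_1|+|Z|\le n_{-1}$ of them. So the same bound holds. The case $i=2m$ is symmetric. In all cases each set $V_j$ is monochromatic. By (\ref{single}), each vertex of $Z_0$ can be colored so that it is in at most $|Z|+2$ monochromatic edges.
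\epf

Let $G^*$ be the blow-up of $C_g$ with class sizes
$$n_j^*=n_j+(-1)^jr\qquad(-2\le j\le2m+2).$$
There are $m+3$ even indices and $m+2$ odd ones, so $G^*$ has $|V(F)|+r=n$ vertices. For $-1\le i\le2m$, one of $n_i,n_{i+1}$ has an even index and equals $(1+o(1))p$, and the other is at least $(1-o(1))q$. Hence
\begin{equation}\label{gain}
n_i^*n_{i+1}^*\ge n_in_{i+1}+r\big(q-p-o(\sigma)\big).
\end{equation}
As $q-p=\Omega(\sigma)$, Claim \ref{cuts} gives $n_i^*n_{i+1}^*\ge D_2(G)$. The other three products of consecutive class sizes are $\Omega(\sigma n)$ by (\ref{sizes}), while $D_2(G)=O(\sigma^2)$. So $D_2(G^*)\ge D_2(G)$ by (\ref{blow}).

The sums $n_{-1}+n_{2m+2}$ and $n_{-2}+n_{2m+1}$ are the same for $F$ and $G^*$. By (\ref{blow}), (\ref{gain}) and Claim \ref{edges},
$$e(G^*)\ge e(F)+r(n_{-1}+n_{2m+1}-r)+(2m+2)r\big(q-p-o(\sigma)\big)\ge e(G).$$
Thus $G$ is not a counterexample, a contradiction.
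\epf

\pf{Corollary \ref{asym}}
Put $\sigma=2t/n$, so that $\sigma^2/M=t^2/((k-1)(k-2)n^2)$. Lemma \ref{core} gives the upper bound, and (\ref{example}) with a suitable $s=(1-o(1))\sigma$ gives the lower bound.
\epf

\section{Remarks}

We have not proved Conjecture \ref{krs} for $4\le k<k_0$, and the value of $k_0$ given by our proof is very large. The restriction on $k$ enters only through Theorem \ref{rooted}. The proofs of Lemma \ref{core} and Theorem \ref{main} work for every $k\ge3$ for which Theorem \ref{rooted} holds with $m=k-2$. We expect that it holds for all $m$. In the first open case, one has to show that a $2$-rooted graph on $s$ vertices has $\beta\le s^2/24$, together with the stability statement.

Theorems \ref{rwwy} and \ref{main} describe two different regimes. Pendant cliques are extremal when $e(G)$ is very close to $n^2/4$, and blow-ups of $C_{2k+1}$ are extremal once $n^2/4-e(G)\ge Kn$. It would be interesting to locate the transition exactly. In the other direction, Theorem \ref{egs} holds down to the density of the balanced blow-up of $C_5$. Does the conclusion of Theorem \ref{main} hold whenever $n^2/(2k+1)\le e(G)\le n^2/4-Kn$ and $n$ is large?

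\end{document}
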